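\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newdefinition{rem}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\pl}{\partial_\ell}
\newcommand{\nh}{\nabla_{\mathrm h}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{frontmatter}
\title{Global large solutions for 3D incompressible MHD and magneto-micropolar fluids without resistivity and spin viscosity in strip domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a 3D strip with no-slip walls, global solutions near a uniform transversal magnetic field were constructed by Tan and Wang for the viscous non-resistive MHD system, and recently by Zhao for the magneto-micropolar system without resistivity and spin viscosity. Both results require small data and a frozen condition on the initial field. We remove both restrictions when the field is strong. Every smooth initial perturbation, of any size, generates a unique global strong solution as soon as the field strength exceeds a fixed power of its norm. The solution relaxes at an algebraic rate to a magnetostatic equilibrium, which in general is not uniform. The main obstacle is that Alfv\'en waves reflected at the walls create a pressure as large as the field, so that a nonlinear interaction of order one survives in the energy estimates. We show, by a sideways energy estimate, that this interaction is subcritical with respect to the physical energy.
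\end{abstract}

\begin{keyword}
Non-resistive MHD; Magneto-micropolar fluids; Large data; No-slip condition; Magnetic relaxation.
\end{keyword}
\end{frontmatter}

\section{Introduction}

\subsection{Background and motivation}

Eringen's micropolar model \cite{Er} supplements the Navier--Stokes equations with a balance law for the spin of suspended particles. For a perfectly conducting incompressible fluid in which spin does not diffuse, the equations are
\begin{equation}\label{euler}
\begin{cases}
\tilde u_t+\tilde u\cdot\nabla\tilde u+\nabla\tilde p-(\mu+\chi)\Delta\tilde u=\tilde B\cdot\nabla\tilde B+2\chi\nabla\times\tilde w,\\
\tilde B_t+\tilde u\cdot\nabla\tilde B=\tilde B\cdot\nabla\tilde u,\\
\tilde w_t+\tilde u\cdot\nabla\tilde w+4\chi\tilde w=2\chi\nabla\times\tilde u,\\
\dv\tilde u=\dv\tilde B=0.
\end{cases}
\end{equation}
The unknowns are the velocity $\tilde u$, the magnetic field $\tilde B$, the micro-rotation $\tilde w$ and the total pressure $\tilde p$. We assume $\mu>0$ and $\chi\geqslant0$. For $\chi=0$ the micro-rotation decouples, and \eqref{euler} is the viscous non-resistive MHD system.

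We work in $\Omega=\Gamma\times(0,1)$, where $\Gamma$ is $\mathbb R^2$ or any flat two-dimensional torus, with
\begin{equation}\label{ibc}
(\tilde u,\tilde B,\tilde w)|_{t=0}=(u^0,\bar B+b^0,w^0),\qquad \tilde u|_{\partial\Omega}=0.
\end{equation}
The impressed field is $\bar B=m\ell$, where $\ell=(\ell_1,\ell_2,1)$ is a fixed vector and $m>0$ measures its strength.

The known results in a strip concern small data. Tan--Wang \cite{TW} treated $\chi=0$ by the two-tier energy method of Guo--Tice \cite{GT}. For $\chi>0$, Lin--Xiang \cite{LX} treated a 2D problem, Feng--Hong--Zhu \cite{FHZ} the 3D compressible problem, and Zhao \cite{Z26} the problem \eqref{euler}--\eqref{ibc}. The incompressible results of \cite{TW,Z26} also assume the \emph{frozen condition}: the initial field is the image of $\bar B$ under a volume-preserving diffeomorphism that fixes the walls.

The physical expectation, which goes back to Kraichnan \cite{Kr}, is that a strong field also prevents \emph{large} perturbations from forming singularities. Jiang--Ren--Zhou \cite{JRZ} formulate it for the Cauchy problem as the assertion that perturbations much smaller than $m^s$, for some $s>0$, give global strong solutions. They prove it in the whole space when viscosity and resistivity are both positive. Earlier large-data results in the whole space include those of Bardos--Sulem--Sulem \cite{BSS} for ideal fluids and of Zhang \cite{Zh} for 2D non-resistive fluids. For 3D viscous non-resistive fluids, the closest results are those of Jiang--Jiang \cite{JJ} and Zhao \cite{Z24}. They hold on $\mathbb T^3$, for Diophantine directions, under the frozen condition, and for $m$ exponentially large in terms of the data. We know of no such result with no-slip walls.

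Walls change the problem. In $\mathbb R^3$, counter-propagating Alfv\'en waves separate. On $\mathbb T^3$, under the assumptions of \cite{JJ,Z24}, every nonlinear term of the Lagrangian system carries a factor $1/m$, because the displacement is $O(1/m)$ and the linearized system has no pressure. Between no-slip walls the waves never separate, and their reflection produces a linear pressure of size $m$. Its product with the displacement is of order one, and it has the scaling of the 3D Navier--Stokes nonlinearity.

In this paper we control this interaction. As a result, we prove the power-law assertion for \eqref{euler}--\eqref{ibc}, for every transversal direction and without the frozen condition.

\subsection{Reformulation in Lagrangian coordinates}

Let $\zeta=y+\eta$ be the flow of $\tilde u$, with $\zeta(y,0)=y$. Put
\[
(u,b,w,p)=(\tilde u,\tilde B-\bar B,\tilde w,\tilde p)\circ\zeta,\qquad \A=(\nabla\zeta)^{-\top},\qquad\tilde\A=\A-\mathbb I .
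\]
We write $(\nabla_\A f)_i=\A_{ij}\partial_jf$, and define $\dv_\A$, $\nabla_\A\times$ and $\Delta_\A$ accordingly. Since $\det\nabla\zeta=1$, the matrix $\A$ is the cofactor matrix of $\nabla\zeta$. For any first-order derivative $\partial$,
\begin{equation}\label{piola}
\partial_j\A_{ij}=0,\qquad\tilde\A_{ij}=-\A_{il}\partial_l\eta_j,\qquad\partial\A_{ij}=-\A_{in}(\partial_n\partial\eta_l)\A_{lj}.
\end{equation}

Set $B^0=m\ell+b^0$, $X=B^0\cdot\nabla$ and $\bar\mu=\mu+\chi$. By Cauchy's formula, the induction equation is solved by $\bar B+b=X\zeta$. Consequently $(\bar B+b)\cdot\nabla_\A=X$ and $\dv_\A b=0$. The problem becomes
\begin{equation}\label{lag}
\begin{cases}
\eta_t=u,\qquad b=b^0+X\eta,\qquad\dv_\A u=0,\\
u_t+\nabla_\A p-\bar\mu\Delta_\A u=Xb+2\chi\nabla_\A\times w,\\
w_t+4\chi w=2\chi\nabla_\A\times u,\\
(\eta,u,w)|_{t=0}=(0,u^0,w^0),\qquad(\eta,u)|_{\partial\Omega}=0 .
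\end{cases}
\end{equation}
With $\omega=\nabla_\A\times u$ and $\sigma=\bar\mu\omega-2\chi w$, the momentum equation also reads
\begin{equation}\label{mom}
u_t+\nabla_\A p+\nabla_\A\times\sigma=Xb .
\end{equation}
If $\chi=0$, then $w=w^0$ plays no role, and \emph{we replace $w$ by $0$ in all a priori estimates.}

\subsection{Perturbed form}

Let $\mathbb Q$ be the orthogonal projection of $L^2(\Omega)^3$ onto gradients. We split the pressure as
\[
p=m\pi+q,\qquad\nabla\pi:=\mathbb Q\,\nabla\times(b\times\ell).
\]
The \emph{wall pressure} $\pi$ is harmonic and depends only on the trace of $b$ (Lemma \ref{wallp}). It is a magnetic analogue of the Stokes pressure of Liu--Liu--Pego \cite{LLP}.

Put $\pl=\ell\cdot\nabla$ and $H=\bar\mu\pl u+2\chi e_3\times w$. Then
\begin{equation}\label{pert}
\begin{cases}
u_t+m\nabla\pi-m\pl b-\pl H=\N^1,\\
b_t-m\pl u=\N^2,\\
w_t+4\chi w-2\chi e_3\times\pl u=\N^3,
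\end{cases}
\end{equation}
where
\begin{align*}
\N^1&=\bar\mu(\Delta_\A-\pl^2)u+2\chi(\nabla_\A\times w-e_3\times\pl w)+b^0\cdot\nabla b-\nabla q-\tilde\A\nabla p,\\
\N^2&=b^0\cdot\nabla u,\qquad\N^3=2\chi(\nabla_\A\times u-e_3\times\pl u).
\end{align*}

Section \ref{s2} states the theorem. Section \ref{s3} estimates the displacement, the pressure and the remainders. Section \ref{s4} contains the energy estimates, which are combined in Section \ref{s5}. The appendix collects elementary tools and proves local existence.

\section{Main result}\label{s2}

We first fix the notation.

(1) Basic notations. We set
\[
N=51,\qquad\delta=m^{-5/3},\qquad R=1+\|(u^0,b^0,w^0)\|_{H^{N+4}(\Omega)},\qquad L=R\log m .
\]
The letter $k$ always denotes $4$ or $N$. We write $\nh=(\partial_1,\partial_2)$ and $d=\min\{y_3,1-y_3\}$. The horizontal Fourier transform is $\hat f(\xi,y_3)$, and $\langle\xi\rangle^2=1+|\xi|^2$. On a torus, integrals in $\xi$ are sums. Constants $C$, $c$ and those implicit in $\lesssim$ and $\simeq$ depend only on $\mu,\chi,\ell,\Gamma$.

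(2) Norms. \emph{Subscripts count horizontal derivatives only.} The $H^s(\Gamma)$ norm at a fixed height is $|f|_s$, and
\[
\|f\|_s^2=\int_0^1|f|_s^2\,\mathrm dy_3,\qquad[f]_s=\sup_{0\leqslant y_3\leqslant1}|f|_s,\qquad\|f\|_{L^r_t,s}=\big\|\|f\|_s\big\|_{L^r(0,t)} .
\]
The inner product of $\|\cdot\|_s$ is $(\cdot,\cdot)_s$, and $(\cdot,\cdot)=(\cdot,\cdot)_0$.

(3) Solutions. A \emph{strong solution} of \eqref{euler}--\eqref{ibc} satisfies, on bounded time intervals, $(\tilde u,\tilde B-\bar B,\tilde w)\in L^\infty_tH^1\cap H^1_tL^2$, $\tilde u\in L^2_tH^2$ and $\nabla\tilde p\in L^2_tL^2$. Let $\mathbb H^j$ be the space with norm $\sum_{i\leqslant j}\|\nabla^if\|_N$. A solution of \eqref{lag} is always understood to satisfy
\[
\eta\in C_t\mathbb H^2,\qquad w\in C_t\mathbb H^1,\qquad u\in C_t\mathbb H^1\cap L^2_t\mathbb H^2,\qquad u_t,\nabla p\in L^2_t\mathbb H^0 .
\]

(4) Functionals. Put $U=(u,b,w)$, $S=(\nabla u,w)$ and $g=[S]_4$. Define
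\begin{align*}
\E_k&=R^2+\|U\|_k^2+\delta\|U\|_{k+1}^2+\|\nabla\eta\|_{k+1}^2+m^{-2}\|\nabla U\|_k^2,\\
\T_k&=R^2+\|S\|_k^2+\delta\|S\|_{k+1}^2+\|b\|_{k+1}^2,\\
\D_k&=\T_k+\|\nabla b\|_k^2+m^{-2}\|\nabla S\|_k^2,\\
Z_k(t)^2&=\sup_{[0,t]}\E_k+\int_0^t\D_k,\qquad Y_k(t)^2=\|U\|_{L^\infty_t,k}^2+\|S\|_{L^2_t,k}^2 .
\end{align*}

\begin{thm}\label{main}
There is an absolute constant $\gamma$ with the following property. Let $\mu>0$, $\chi\geqslant0$, $\ell$ and $\Gamma$ be given. Then there is $C_0$ such that, whenever $(u^0,b^0,w^0)\in H^{55}(\Omega)$ satisfies $\dv u^0=\dv b^0=0$, $u^0|_{\partial\Omega}=0$ and
\begin{equation}\label{thr}
m\geqslant C_0\big(1+\|(u^0,b^0,w^0)\|_{H^{55}(\Omega)}\big)^\gamma,
\end{equation}
the following statements hold.
\begin{enumerate}
\item[(1)] The problem \eqref{euler}--\eqref{ibc} has a unique global strong solution.
\item[(2)] This solution satisfies $\int_0^\infty\|\nabla\tilde u\|_{L^\infty}\mathrm dt<\infty$ and, for all $t\geqslant0$,
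\[
\|\nabla\eta(t)\|_{L^\infty}\leqslant m^{-1/3},\qquad\E_4(t)+\int_t^{t+1}\D_4\lesssim(R\log m)^{26}.
\]
\item[(3)] As $t\to\infty$, the flow converges in $C^1(\overline\Omega)$ to a volume-preserving diffeomorphism $\zeta_\infty$ that fixes $\partial\Omega$. The field $B_\infty=(B^0\cdot\nabla\zeta_\infty)\circ\zeta_\infty^{-1}$ belongs to $\bar B+H^1(\Omega)$ and solves
\[
B_\infty\cdot\nabla B_\infty=\nabla p_\infty,\qquad\dv B_\infty=0 .
\]
Moreover $\|(\tilde u,\chi\tilde w,\tilde B-B_\infty)(t)\|_{L^2}\leqslant C(m)(1+t)^{-11}$.
\end{enumerate}
\end{thm}

\begin{rem}
The field $B_\infty$ has the same boundary flux and the same footpoint map as $B^0$. It is therefore non-uniform whenever one of these differs from that of $\bar B$.
\end{rem}

\begin{rem}
Divide $(\tilde u,\tilde B,\tilde w)$ by $m$ and use $mt$ as the time variable. The theorem then says that the field $\ell$, with viscosities of order $1/m$, is stable under perturbations of order $m^{-1+1/\gamma}$. This exceeds the size of the viscosity by a power.
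\end{rem}

\begin{rem}
We impose no higher compatibility conditions, since they would depend on $m$. This is why the solution has many horizontal derivatives but few normal ones. Neither $\gamma$ nor the index $55$ has been optimized. The theorem does not reach perturbations of size $cm$, and it says nothing about weak fields, for which \cite{TW,Z26} treat small data.
\end{rem}

We now outline the proof.

First we show that $Z_k^2\lesssim R^2(1+t)+Y_k^2$, uniformly in $m$. As in \cite{TW,Z26}, we test the momentum equation with the velocity and with the displacement, and the pressure in the normal estimate is handled by a multiplicative trace inequality, as in \cite{Z26}. Weighting the top derivatives by a negative power of $m$ is a device of \cite{JJ}. Two further steps are needed here. We filter the displacement through the memory kernel of the micro-rotation. We also integrate the viscous commutators by parts in time, which avoids exponential Gronwall factors.

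The central step is the bound for $Y_4$ on the time interval $[0,2\log^2m]$. The only cubic term that is not small is the one containing $m\nabla^2\pi$, $u$ and $\eta$. At horizontal frequency $K$, the wall pressure lives within distance $1/K$ of the walls. An Alfv\'en wave spends only a fraction $1/K$ of its time there. We capture this by an energy estimate in which $y_3$ is the evolution variable. Such estimates are classical for the 1D wave equation, and are a form of hidden boundary regularity \cite{Li}. The gain is half a derivative on $\pi$ and, up to a logarithm, half a derivative on $u$. Since the Navier--Stokes nonlinearity is supercritical by only half a derivative, the interaction becomes subcritical.

Finally we prove decay without knowing the limiting equilibrium. We compare the configuration at time $t$ with the one at the last time $T$, by a convexity argument modelled on Brenier's proof that short Euler flows minimize the action \cite{Br}. Decay then follows from interpolation with a crude bound on $Z_N$, in the spirit of \cite{GT}. As in \cite{Z24,Z26}, we use only its time-integrated form.

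\section{Preliminaries}\label{s3}

Put $M=m^\kappa$, where $\kappa>0$ is a small absolute constant, and $T_1=\log^2m$. From here through Subsection \ref{s53} we consider a solution of \eqref{lag} on $[0,T]$, we put $T_0=\min\{T,2T_1\}$, and we assume that $R\leqslant M$ and
\begin{align}
&\E_4(t)+\int_{(t-1)_+}^t\D_4\leqslant M^2\quad(0\leqslant t\leqslant T),\label{H1}\\
&\int_{T_1}^Tt^{10}\|S\|_5^2\,\mathrm dt\leqslant m^{-6}\quad(\text{if }T>T_1).\label{H2}
\end{align}

We write $a\preceq a'$ if $a\lesssim M^ja'$ for an absolute integer $j$ independent of $\kappa$. The letter $\ve$ stands for any positive number with $\ve\preceq m^{-\alpha}$, where $\alpha>0$ is absolute and independent of $\kappa$. Only finitely many pairs $(j,\alpha)$ occur below, and we fix $\kappa$ so that $j\kappa<\alpha/2$ for all of them. We always take $m$ large in terms of $\mu,\chi,\ell,\Gamma$. Then every $\ve$ is as small as we wish, and $T_1\leqslant M$.

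Note that $\|(b^0,w^0)\|_{W^{N+2,\infty}}\lesssim R\leqslant\ve m$. The trace inequality \eqref{trace} gives
\begin{equation}\label{tr}
\begin{gathered}
{[b]}_{k+1/2}\lesssim(\T_k\D_k)^{1/4},\qquad[b]_4\preceq m^{1/2},\\
{[S]}_k\lesssim m^{1/2}\|S\|_k^{1/2}\D_k^{1/4},\qquad[S]_{k+1/2}\lesssim m^{11/12}\D_k^{1/2}.
\end{gathered}
\end{equation}

\subsection{Estimates involving $\eta$ and $\A$}

\begin{lem}\label{leta}
For $f\in H^1_0(\Omega)$,
\begin{equation}\label{hardy}
[f]_0+\|f/d\|_0\lesssim m^{-1}\|Xf\|_0 .
\end{equation}
Moreover,
\begin{gather}
[\nabla\eta]_k\lesssim m^{-1}\D_k^{1/2},\qquad\|\nabla^2\eta\|_k\lesssim\E_k^{1/2},\label{eta1}\\
[\eta]_4+\|\nabla\eta\|_3\preceq m^{-1},\qquad[\nabla\eta]_3\preceq m^{-1/2},\qquad[\nabla\eta]_4\preceq m^{-1/6}.\label{eta2}
\end{gather}
\end{lem}

\begin{proof}
We have $B^0_3\simeq m$. Let $a(y_3)^2=\int_\Gamma B^0_3|f|^2$. Since $\dv B^0=0$, we have $(a^2)'=2\int_\Gamma f\cdot Xf$, so $|a'|\lesssim m^{-1/2}|Xf|_0$. As $a(0)=a(1)=0$, integration and Hardy's inequality give \eqref{hardy}.

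Let $0\leqslant s\leqslant N$ be an integer. Apply \eqref{hardy} to the horizontal derivatives of $\eta$ and use $X\eta=b-b^0$. This gives
\[
[\eta]_{s+1}\lesssim m^{-1}(R+\|b\|_{s+1}+R\|\nabla\eta\|_s).
\]
The remaining derivative is given by
\begin{equation}\label{ple}
m\pl\eta=b-b^0-b^0\cdot\nabla\eta .
\end{equation}
After absorbing the terms with a factor $R/m$, we obtain
\begin{gather*}
[\eta]_{s+1}+\|\nabla\eta\|_s\lesssim m^{-1}(R+\|b\|_{s+1}),\qquad[\nabla\eta]_s\lesssim m^{-1}(R+\|b\|_{s+1}+[b]_s),\\
\|\nabla^2\eta\|_s\lesssim\|\nabla\eta\|_{s+1}+m^{-1}(R+\|\nabla b\|_s).
\end{gather*}
Now use \eqref{H1} and \eqref{tr}.
\end{proof}

From now on $P$ denotes any tensor-valued polynomial in $\nabla\eta$ without constant term, such as $\tilde\A$ or $\A^\top\A-\mathbb I$. By \eqref{eta2} and \eqref{prod}, we have $|P|_s\lesssim|\nabla\eta|_s$ at each height, for $s\geqslant0$.

Remainders will be measured by
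\[
\cR_k:=m^{11/12}\D_k^{1/2}+g\,\E_k^{1/2}+m\D_4^{1/2}[\nabla\eta]_k .
\]
We also fix a reference configuration. Let $\eta_*=0$ if $T\leqslant2T_1$, and $\eta_*=\eta(T)$ otherwise. Let $\A_*$ be the corresponding matrix, and $\rho(t)=[\nabla(\eta(t)-\eta_*)]_2$.

\begin{lem}\label{ltime}
We have $Z_4(T_0)\preceq1$, and
\begin{gather}
\int_{T_1}^Tt^4\|S\|_5\D_4^{1/2}\,\mathrm dt\preceq m^{-3},\qquad\int_t^Tg\preceq m^{-1}t^{-3/2}\quad(T_1\leqslant t\leqslant T),\label{late}\\
\|g\|_{L^2(0,T)}\preceq m^{1/2},\qquad\rho(0)+\|\rho\|_{L^1\cap L^2(0,T)}\preceq m^{-1},\qquad\sup\rho\preceq m^{-1/2},\label{rho}\\
\big\|\D_4^{1/2}[\nabla\eta]_k\big\|_{L^2(0,t)}\preceq m^{-1/4}Z_k(t),\label{mix}\\
\cR_4\preceq m^{11/12}\D_4^{1/2},\qquad\|\cR_k\|_{L^2(0,t)}\preceq m^{11/12}Z_k(t).\label{rem}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{H1}, $Z_4(T_0)\preceq1$ and $\int_{T_1}^Tt^{-2}\D_4\preceq1$. With \eqref{H2}, this gives the first part of \eqref{late}. Since $g^2\lesssim m\|S\|_4\D_4^{1/2}$, we get $\int_0^{T_0}g^2\preceq m$ and $\int_{T_1}^Tt^4g^2\preceq m^{-2}$. The bounds on $g$ follow.

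Suppose $T>2T_1$. For $t\geqslant T_1$ we have $\rho(t)\leqslant\int_t^Tg$. Averaging the inequality $[\nabla\eta_*]_2\leqslant[\nabla\eta(t)]_2+\rho(t)$ over $[T_1,2T_1]$ and using \eqref{eta1} gives $[\nabla\eta_*]_2\preceq m^{-1}$. Thus, whatever $T$ is, $\rho\preceq m^{-1}\D_4^{1/2}$ on $[0,T_0]$. Together with \eqref{eta2}, this proves \eqref{rho}.

By Lemma \ref{uloc} and \eqref{H1}, the square of the left side of \eqref{mix} is
\[
\preceq\int_0^t[\nabla\eta]_k\big([\nabla\eta]_k+[\nabla u]_k\big)\lesssim m^{-1}m^{1/2}Z_k^2 .
\]
Finally, \eqref{rem} follows from \eqref{tr}, \eqref{eta2}, \eqref{rho} and \eqref{mix}.
\end{proof}

The magnetic tension controls $Xf$ but not $\nabla f$. The next lemma identifies two situations in which this is enough.

\begin{lem}\label{lbil}
For $f,v\in H^1_0(\Omega)$ and $j=1,2,3$,
\begin{align}
|(\phi,E\partial_jf)|&\lesssim\|(E,\nh E)\|_{L^\infty}\big(\|\phi\|_0+\|d\nh\phi\|_0\big)\,m^{-1}\|Xf\|_0,\label{bil1}\\
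|(F,v\cdot\nabla_\A f)|&\lesssim\|F\|_3\big(m^{-1}\|Xv\|_0+\|\dv_\A v\|_0\big)\,m^{-1}\|Xf\|_0 .\label{bil2}
\end{align}
\end{lem}

\begin{proof}
Let $V=B^0/B^0_3$. Then $\|V\|_{W^{1,\infty}}\lesssim1$ and $|V\cdot\nabla f|\lesssim m^{-1}|Xf|$. For \eqref{bil1}, write $\partial_3=V\cdot\nabla-V_{\mathrm h}\cdot\nh$, integrate the horizontal derivatives by parts, and use \eqref{hardy}.

For \eqref{bil2}, put $a=\A^\top v$ and $a'=a_{\mathrm h}-a_3V_{\mathrm h}$. Then
\[
v\cdot\nabla_\A=a'\cdot\nh+a_3V\cdot\nabla,\qquad\nh\cdot a'=\dv_\A v-V\cdot\nabla a_3-a_3\dv V .
\]
Here $a_3=v\cdot(\partial_1\zeta\times\partial_2\zeta)$, and $|\nabla\nh\eta|\lesssim[\nabla\eta]_3\leqslant1$. Therefore
\[
\|\nh\cdot a'\|_0\lesssim\|\dv_\A v\|_0+m^{-1}\|Xv\|_0 .
\]
After a horizontal integration by parts, the left side of \eqref{bil2} is at most a constant times
\[
\|(F,\nh F)\|_{L^2(0,1;L^\infty(\Gamma))}\Big(\big(\|v\|_0+\|\nh\cdot a'\|_0\big)[f]_0+[v]_0\|V\cdot\nabla f\|_0\Big).
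\]
We conclude by \eqref{hardy} and $H^2(\Gamma)\subset L^\infty(\Gamma)$.
\end{proof}

\subsection{Estimates involving the pressure and the nonlinear terms}

Put $\mathcal P_k=[\nabla\eta]_3\|\nabla p\|_k+[\nabla\eta]_k\|\nabla p\|_3$, so that $\|P\nabla p\|_k\lesssim\mathcal P_k$.

\begin{lem}\label{lp}
We have
\begin{gather}
\|\nabla\pi\|_k+\|d\nabla\pi\|_{k+1}\lesssim(\T_k\D_k)^{1/4},\label{pi}\\
\|\nabla q\|_k+\mathcal P_k+\|\N^1\|_k+\|\pl\N^3\|_k\preceq\cR_k,\label{q}\\
\|\nabla p\|_4\lesssim m\D_4^{1/2},\qquad\|\nabla p\|_{L^2_t,k}\lesssim mZ_k,\qquad\|\mathcal P_k\|_{L^2(0,t)}\preceq m^{3/4}Z_k.\label{p}
\end{gather}
\end{lem}

\begin{proof}
Estimate \eqref{pi} follows from Lemma \ref{wallp} and \eqref{tr}.

\textbf{Step 1. A formula for $q$.} Let $\phi\in H^3(\Omega)$. The gradients of such functions are dense in the range of $\mathbb Q$, by horizontal Fourier truncation and smoothing. Differentiating $(u,\nabla_\A\phi)=0$ in time and using \eqref{piola} gives
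\[
(u_t,\nabla_\A\phi)=(u\cdot\nabla_\A u,\nabla_\A\phi).
\]
For $h\in H^1$ we have $(\nabla_\A\times h,\nabla_\A\phi)=(\nabla\times h,\nabla\phi)$. Indeed, after the change of variables $x=\zeta(y)$ on the left, both sides are the same boundary integral, because $\zeta$ fixes $\partial\Omega$. Since $\dv_\A b=0$, we also have
\[
Xb=m\nabla_\A\times(b\times\ell)+b\cdot\nabla_\A b .
\]
Testing \eqref{mom} with $\nabla_\A\phi$ therefore yields
\begin{equation}\label{qf}
\nabla q=\mathbb Q\Big(-\nabla\times\sigma+\A^\top(b\cdot\nabla_\A b-u\cdot\nabla_\A u)+(\mathbb I-\A^\top\A)\nabla p\Big).
\end{equation}

\textbf{Step 2. The pressure.} The projection $\mathbb Q$ commutes with horizontal derivatives. On $\partial\Omega$ we have $\nh u=0$ and $\A e_3=e_3$, hence $\omega=\nabla\times u$ there. By Lemma \ref{wallp} and \eqref{tr},
\[
\|\mathbb Q\nabla\times\sigma\|_k\lesssim[S]_{k+1/2}\lesssim\cR_k .
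\]
Since $[b]_k\lesssim R+m[\nabla\eta]_k$, the $\|\cdot\|_k$ norm of the second term in \eqref{qf} is bounded by a constant times
\begin{multline*}
[b]_2\|\nabla b\|_k+[b]_k\|\nabla b\|_2+\|u\|_2[S]_k+\|u\|_kg\\
+[\nabla\eta]_k\big([b]_2\|\nabla b\|_2+\|u\|_2g\big)\preceq\cR_k .
\end{multline*}
Thus $\|\nabla q\|_k\preceq\cR_k+\mathcal P_k$.

For $k=4$ we have $\mathcal P_4\preceq m^{-1/6}(m\D_4^{1/2}+\|\nabla q\|_4)$. Absorbing the last term gives $\|\nabla q\|_4\preceq\cR_4$, and hence the first bound in \eqref{p}. It follows that, for both values of $k$,
\[
\mathcal P_k\preceq m^{1/2}\D_k^{1/2}+m^{-1/2}\|\nabla q\|_k+m\D_4^{1/2}[\nabla\eta]_k .
\]
Absorbing again gives the bounds for $q$ and $\mathcal P_k$ in \eqref{q}. The rest of \eqref{p} follows from \eqref{mix} and \eqref{rem}.

\textbf{Step 3. The remainders.} Apart from $\nabla q$ and $\tilde\A\nabla p$, the terms of $\N^1$ and $\pl\N^3$ have the form $\nh S$, $b^0\cdot\nabla b$ or $\nabla(PS)$. The first two are $O(m^{5/6}\D_k^{1/2})$ in $\|\cdot\|_k$. For the third, note that
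\[
\|\nabla P\|_k\lesssim\|\nabla^2\eta\|_k+[\nabla\eta]_k\|\nabla^2\eta\|_2\preceq\E_k^{1/2}.
\]
Hence
\[
\|\nabla(PS)\|_k\lesssim[\nabla\eta]_2\|\nabla S\|_k+[\nabla\eta]_k\|\nabla S\|_2+\|\nabla P\|_2[S]_k+\|\nabla P\|_k\,g\preceq\cR_k .\qedhere
\]
\end{proof}

\section{A priori energy estimates}\label{s4}

Testing \eqref{mom} with $u$ and the micro-rotation equation with $w$, and using $b_t=Xu$, gives
\begin{equation}\label{en}
\frac12\frac{\mathrm d}{\mathrm dt}\|U\|_0^2+\mathfrak d=0,\qquad\mathfrak d:=\mu\|\omega\|_0^2+\chi\|\omega-2w\|_0^2 .
\end{equation}
Since $\|\omega\|_0=\|\nabla_\A u\|_0$, we have $\mathfrak d\simeq\|S\|_0^2$. Therefore
\begin{equation}\label{en0}
\|U\|_{L^\infty_t,0}+\|S\|_{L^2_t,0}\lesssim R .
\end{equation}
In view of this bound, it suffices below to estimate the pure derivatives $\partial_i^s$, $i=1,2$. Identities at the top order are justified by horizontal mollification.

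\subsection{Energy estimates for the horizontal derivatives}

\begin{lem}\label{lu}
Let $W_i=(\partial_i^4\nabla_\A p,\partial_i^4u)$. For $t\leqslant T$,
\begin{gather}
\delta\big(\|U\|_{L^\infty_t,k+1}^2+\|S\|_{L^2_t,k+1}^2\big)\lesssim R^2+\ve Z_k^2,\label{u1}\\
Y_4^2\lesssim R^2+\ve Z_4^2+RZ_4\|(u,b)\|_{L^2_t,4}+\sum_{i=1,2}\int_0^t|W_i| .\label{u2}
\end{gather}
\end{lem}

\begin{proof}
Let $D=\partial_i^s$. By \eqref{piola},
\[
\bar\mu\Delta_\A u+2\chi\nabla_\A\times w=\bar\mu\Delta u+2\chi\nabla\times w+\dv(PS).
\]
Apply $D$ to the equations for $u$, $b$, $w$, and test with $DU$. The terms $(XDb,Du)$ and $(XDu,Db)$ cancel. Since $\|\nabla\times Du\|_0\leqslant\|\nabla Du\|_0$ and $\mu>0$,
\[
\bar\mu\|\nabla Du\|_0^2+4\chi\|Dw\|_0^2-4\chi(\nabla\times Du,Dw)\gtrsim\|DS\|_0^2 .
\]
Also $\|[D,X]f\|_0\lesssim R\|\nabla f\|_{s-1}$. We obtain
\begin{multline}\label{u3}
\frac12\frac{\mathrm d}{\mathrm dt}\|DU\|_0^2+c\|DS\|_0^2\leqslant|(D\nabla_\A p,Du)|+C\|PS\|_s^2\\
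+CR\big(\|\nabla b\|_{s-1}\|u\|_s+\|\nabla u\|_{s-1}\|b\|_s\big).
\end{multline}
For $s=4$ we have $\|PS\|_4\leqslant\ve\|S\|_4$, and \eqref{u2} follows.

For $s=k+1$, the last line of \eqref{u3} is $O(R\D_k)$. Since
\[
\|PS\|_{k+1}\lesssim[\nabla\eta]_2\|S\|_{k+1}+g\|\nabla\eta\|_{k+1},
\]
we have $\|PS\|_{L^2_t,k+1}\preceq m^{1/2}Z_k$. Moreover $\dv u$ has the form $PS$, and
\[
(D\nabla_\A p,Du)=(D(\tilde\A\nabla p),Du)-(Dp,D\dv u).
\]
Move one derivative onto $Du$ in the first term. By \eqref{p},
\[
\int_0^t|(D\nabla_\A p,Du)|\preceq\big(m^{3/4}m^{5/6}+m\,m^{1/2}\big)Z_k^2 .
\]
As $\delta m^{19/12}=m^{-1/12}$, this proves \eqref{u1}.
\end{proof}

To recover the dissipation of $b$, we introduce the operators
\[
\mathcal Kf(t)=4\chi\int_0^te^{-4\chi(t-\tau)}f(\tau)\,\mathrm d\tau,\qquad\M=\bar\mu-\chi\mathcal K .
\]
The operator $\mathcal K$ has norm at most $1$ on every $L^r(0,t)$. Hence $\M\geqslant\mu$ as a quadratic form on $L^2(0,t)$, and $\mu\|f\|_{L^\infty}\leqslant\|\M f\|_{L^\infty}$. Further, $\M$ commutes with time-independent operators, and with $\partial_t$ on functions that vanish at $t=0$.

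Since $w=e^{-4\chi t}w^0+\frac12\mathcal K\omega$, equation \eqref{mom} becomes
\begin{equation}\label{mem}
u_t-Xb+\nabla_\A p+\nabla_\A\times\M\omega=2\chi e^{-4\chi t}\nabla_\A\times w^0 .
\end{equation}

\begin{lem}\label{ldisp}
For $t\leqslant T$,
\[
\|\nabla\eta\|_{L^\infty_t,k+1}^2+\|b\|_{L^2_t,k+1}^2\lesssim R^2(1+t)+(Y_k+R\sqrt t)Z_k+\ve Z_k^2 .
\]
\end{lem}

\begin{proof}
Let $D=\partial_i^{k+1}$, $\varphi=D\eta$, $\psi=\M\varphi$ and $Z=Z_k(t)$. Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2((0,t)\times\Omega)$. We apply $D$ to \eqref{mem} and pair the result with $\psi$.

We have $X\varphi=Db-Db^0-[D,X]\eta$. With \eqref{eta1}, this shows that both $f=\varphi$ and $f=\psi$ satisfy
\begin{multline}\label{ps}
\|\nabla f\|_{L^\infty_t,0}+\|Xf\|_{L^2_t,0}+m\|f\|_{L^2_t,0}\\
+m\|\nabla f\|_{L^2_t,-1}+m^{-5/6}\|\nabla f_t\|_{L^2_t,0}\lesssim Z .
\end{multline}

\textbf{Step 1. Inertia, tension and the source.} Since $\psi(0)=0$,
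\[
|\langle Du_t,\psi\rangle|=|(Du,\psi)(t)-\langle Du,\M Du\rangle|\lesssim Y_kZ .
\]
Next,
\begin{align*}
-\langle DXb,\psi\rangle&=\langle Db,\M X\varphi\rangle-\langle[D,X]b,\psi\rangle\\
&\geqslant\mu\|Db\|_{L^2_t,0}^2-CR\sqrt t\,Z-CRm^{-1}Z^2 .
\end{align*}
As $\|D(\nabla_\A\times w^0)\|_0\lesssim RZ$, the source contributes $O(Rm^{-1}Z^2)$.

\textbf{Step 2. The pressure contributes at most $\ve Z^2$.} Differentiating $\det\nabla\zeta=1$ gives $\dv_\A\partial_i\eta=0$. Apply $\partial_i^k$ and use \eqref{leib}. This gives $\|\dv_\A\varphi\|_0\lesssim[\nabla\eta]_3\|\nabla\eta\|_k$, so that
\begin{equation}\label{dvphi}
\|\dv_\A\varphi\|_{L^2_t,0}\leqslant\ve m^{-1}Z,\qquad\|\dv\varphi\|_{L^\infty_t,0}\leqslant\ve Z .
\end{equation}
Furthermore $\dv_\A\psi=\M\dv_\A\varphi-\mathcal C$, where
\[
\mathcal C(\tau)=4\chi^2\int_0^\tau e^{-4\chi(\tau-\tau')}\big(\A(\tau)-\A(\tau')\big):\nabla\varphi(\tau')\,\mathrm d\tau' .
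\]
Since $|\A(\tau)-\A(\tau')|\lesssim\rho(\tau)+\rho(\tau')$, estimate \eqref{rho} gives
\begin{equation}\label{dvpsi}
\|\mathcal C\|_{L^2_t,0}+\|\dv_\A\psi\|_{L^2_t,0}\preceq m^{-1}Z .
\end{equation}

By \eqref{piola} and \eqref{leib},
\[
D\nabla_\A p=\nabla_\A Dp-(\nabla_\A\varphi_l)(\nabla_\A p)_l+G,\qquad\|G\|_0\lesssim\mathcal P_k .
\]
Therefore
\begin{multline*}
\langle D\nabla_\A p,\psi\rangle=\langle G,\psi\rangle-\langle Dp,\M\dv_\A\varphi\rangle+\langle Dq,\mathcal C\rangle\\
+m\langle D\pi,\mathcal C\rangle-\langle\nabla_\A p,\psi\cdot\nabla_\A\varphi\rangle .
\end{multline*}
The first three terms are bounded by $\ve Z^2$, by Lemma \ref{lp}, \eqref{rem} and \eqref{ps}--\eqref{dvpsi}.

For the fourth term, apply \eqref{bil1} under the integral defining $\mathcal C$. By \eqref{pi}, the result is at most $C\sup[\nabla\eta]_3\,Z^2\leqslant\ve Z^2$.

For the last term we use \eqref{bil2}, \eqref{p} and \eqref{dvpsi}, and then Lemma \ref{uloc} with $\|X\varphi_t\|_{L^2_t,0}\lesssim m^{11/6}Z$:
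\[
|\langle\nabla_\A p,\psi\cdot\nabla_\A\varphi\rangle|\preceq m^{-1}Z\,\|\D_4^{1/2}X\varphi\|_{L^2_t,0}\preceq m^{-1/12}Z^2 .
\]

\textbf{Step 3. The viscous term.} Call a tensor $F$ \emph{negligible} if $F=F_1+F_2+\partial_tF_3$, with $F_3(0)=0$ and
\[
\|F_1\|_{L^1_t,0}+m^{-1}\|F_2\|_{L^2_t,1}+\|F_3\|_{L^\infty_t,0}+m^{5/6}\|F_3\|_{L^2_t,0}\leqslant\ve Z .
\]
By \eqref{ps} and an integration by parts in time, $|\langle F,\nabla\psi\rangle|\leqslant\ve Z^2$ for such $F$. The class is preserved by $\M$ and by multiplication by entries of $\A_*$.

Let $f$ be a component of $\nabla u$ or of $\M\omega$. Then
\begin{equation}\label{f1}
\|f\|_{L^2_t,k+1}\preceq m^{5/6}Z,\qquad\big\|[f]_3\big\|_{L^2(0,t)}\preceq m^{1/2},
\end{equation}
and we claim that
\begin{equation}\label{f2}
f=\Theta_t+f',\qquad\|\Theta\|_{L^\infty(\Omega)}\lesssim\rho,\qquad\|f'\|_{L^1_tL^\infty(\Omega)}\leqslant\ve .
\end{equation}
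Put $\theta=\eta-\eta_*$. For $\nabla u=\nabla\theta_t$ the claim is clear. For $\M\omega$, it follows from \eqref{rho} and the identities
\[
\omega=\nabla_{\A_*}\times\theta_t+O(\rho g),\qquad\M\theta_t=\bar\mu\theta_t-4\chi^2\big(\theta-e^{-4\chi t}\theta(0)-\mathcal K\theta\big).
\]

We deduce that $D(\A f)-\A_*Df$ is negligible. Indeed, it equals $F_1+F_2+\partial_tF_3$, where
\[
F_1=(\A-\A_*)Df+(D\A)f'-(D\A_t)\Theta,\qquad F_3=(D\A)\Theta,
\]
and $F_2$ collects the Leibniz terms in which both factors are differentiated. We have
\[
D\A(0)=0,\qquad\|D\A\|_{L^\infty_t,0}\lesssim Z,\qquad\|D\A_t\|_{L^2_t,0}\preceq m^{5/6}Z .
\]
So the bounds for $F_1$ and $F_3$ follow from \eqref{rho}, \eqref{f1} and \eqref{f2}. By \eqref{leib},
\[
\|F_2\|_1\lesssim[\nabla\eta]_3\|f\|_{k+1}+\|\nabla\eta\|_{k+1}[f]_3,
\]
hence $\|F_2\|_{L^2_t,1}\preceq m^{1/2}Z$.

Taking $f=\nabla u$ shows that $D\M\omega-\nabla_{\A_*}\times\psi_t$ is negligible. Now write the outer curl in \eqref{mem} in divergence form, integrate by parts, and take $f=\M\omega$. This gives
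\[
\langle D(\nabla_\A\times\M\omega),\psi\rangle=\tfrac12\|\nabla_{\A_*}\times\psi(t)\|_0^2+O(\ve Z^2).
\]

\textbf{Step 4. Conclusion.} We have $\|\nabla\psi\|_0^2=\|\nabla\times\psi\|_0^2+\|\dv\psi\|_0^2$. By \eqref{eta2}, \eqref{dvphi} and Steps 1--3,
\[
\|\nabla\psi(t)\|_0^2+\|Db\|_{L^2_t,0}^2\lesssim(Y_k+R\sqrt t)Z+\ve Z^2 .
\]
The right side is nondecreasing in $t$, and $\mu\|\nabla\varphi\|_{L^\infty_t,0}\leqslant\|\nabla\psi\|_{L^\infty_t,0}$. The undifferentiated terms are bounded by \eqref{eta2} and \eqref{en0}.
\end{proof}

\subsection{Energy estimates for the normal derivatives}

\begin{lem}\label{lnor}
For a suitable constant $C_1\geqslant1$, the functional
\[
\mathcal H_k=C_1m^{-2}\|\pl U\|_k^2-m^{-1}(u,\pl b)_k
\]
satisfies
\begin{equation}\label{nor}
\frac{\mathrm d}{\mathrm dt}\mathcal H_k+c\D_k\leqslant C\T_k+r_k,\qquad0\leqslant r_k\preceq m^{-2}\cR_k^2 .
\end{equation}
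In particular, by \eqref{rem}, $r_4\leqslant\ve\D_4$ and $\int_0^tr_k\leqslant\ve Z_k^2$.
\end{lem}

\begin{proof}
All pairings are taken in $(\cdot,\cdot)_k$. Test the first equation of \eqref{pert} with $-\pl^2u$. Apply $\pl$ to the other two equations, and test them with $\pl b$ and $\pl w$. The terms $\pm m(\pl b,\pl^2u)_k$ cancel, and the dissipation is coercive as in Lemma \ref{lu}. Since $m^{-2}|(\pl\N^2,\pl b)_k|\lesssim Rm^{-1}\D_k$, we get
\begin{multline*}
m^{-2}\frac{\mathrm d}{\mathrm dt}\|\pl U\|_k^2+cm^{-2}\|(\pl^2u,\pl w)\|_k^2\\
\lesssim\|\nabla\pi\|_k^2+m^{-2}\|(\N^1,\pl\N^3)\|_k^2+\ve\D_k .
\end{multline*}

Next test the first equation with $-m^{-1}\pl b$. Using $(u,\pl b_t)_k=-(\pl u,Xu)_k$, we find
\begin{multline*}
-m^{-1}\frac{\mathrm d}{\mathrm dt}(u,\pl b)_k+\frac12\|\pl b\|_k^2\\
\lesssim\|\nabla u\|_k^2+\|\nabla\pi\|_k^2+m^{-2}\|(\pl^2u,\pl w,\N^1)\|_k^2 .
\end{multline*}

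Add a large multiple of the first inequality to the second. Since $\partial_3-\pl$ is horizontal and $m^{-2}\leqslant\delta$,
\[
\D_k\lesssim\T_k+\|\pl b\|_k^2+m^{-2}\|(\pl^2u,\pl w)\|_k^2 .
\]
Now \eqref{nor} follows from \eqref{pi}, \eqref{q} and Young's inequality.
\end{proof}

\subsection{Sideways estimate and the wall interaction}

In this subsection all time integrals and time norms are taken over $(0,T_0)$. Recall that $Z_4(T_0)\preceq1$, and note that $R^2(1+T_0)\lesssim L^2$. Define $K\geqslant1$ by
\begin{equation}\label{K}
LK^4=L+Z_4(T_0).
\end{equation}
The number $K$ plays the role of the largest active horizontal frequency. Interpolation with \eqref{en0} gives
\begin{equation}\label{K1}
\|U\|_{L^\infty_t,s}+\|\nabla u\|_{L^2_t,s}\lesssim LK^s\qquad(0\leqslant s\leqslant4).
\end{equation}
The next lemma says that, after integration in time, restriction to a horizontal plane costs no derivative.

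\begin{lem}\label{lside}
For $1\leqslant s\leqslant9/2$ and every $z\in[0,1]$,
\[
J_s(z):=\int_0^{T_0}|(u,b)(\cdot,z,t)|_s^2\,\mathrm dt\lesssim L^2K^{2s-2}.
\]
\end{lem}

\begin{proof}
\textbf{Step 1. The vertical average.} Let $\partial$ be $\partial_1$ or $\partial_2$. Apply $\partial$ to the first equation of \eqref{pert}, test with $\partial\eta$, and use \eqref{ple}:
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}(\partial u,\partial\eta)+\|\partial b\|_0^2=\|\partial u\|_0^2+(\partial b,\partial b^0)+(\partial b,\partial(b^0\cdot\nabla\eta))\\
+m(\partial\pi,\partial\dv\eta)-(\partial H,\pl\partial\eta)+(\partial\N^1,\partial\eta).
\end{multline*}
Because $\det\nabla\zeta=1$, the function $\dv\eta$ is at least quadratic in $\nabla\eta$. So \eqref{eta2} gives $\|\dv\eta\|_1\preceq m^{-3/2}$ and $\|\nabla\eta\|_1\preceq m^{-1}$. By Lemma \ref{lp} and \eqref{rem}, each term containing $\eta$ contributes at most $\ve$ after integration in time. With \eqref{en0}, we obtain $\|(u,b)\|_{L^2_t,1}\lesssim L$.

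Since $\|(u,b)\|_{L^2_t,5}\lesssim LK^4$, interpolation gives
\begin{equation}\label{Jbar}
\bar J:=\int_0^1J_s(z)\,\mathrm dz\lesssim L^2K^{2s-2}.
\end{equation}

\textbf{Step 2. An almost conserved quantity.} Let $\{\cdot,\cdot\}$ be the inner product of $H^s(\Gamma)$. Split $\pi=\pi^\flat+\pi^\sharp$ according to $|\xi|\leqslant1$ and $|\xi|>1$. Horizontal derivatives are skew-adjoint, so the first two equations of \eqref{pert} give
\begin{multline}\label{side}
\partial_3\Big(\tfrac12|(u,b)|_s^2-\{\pi^\sharp,b_3\}+m^{-1}\{H,b\}\Big)=\{\nabla\pi^\flat,b\}-\{\pi^\sharp,\dv b\}\\
+m^{-1}\Big(\partial_t\{u,b\}+\{H,\pl b\}-\{\N^1,b\}-\{\N^2,u\}\Big).
\end{multline}
Integrate this in time and between two heights. Since $2s\leqslant9$, we may use $|\{f,h\}|\leqslant|f|_4|h|_5$. The terms with a factor $m^{-1}$ contribute at most $\ve$, because
\begin{gather*}
\|u\|_4\|b\|_5\preceq m^{5/6},\\
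[H]_{9/2}[b]_{9/2}+\|H\|_5\|\nabla b\|_4+\|\N^1\|_4\|b\|_5+\|\N^2\|_4\|u\|_5\preceq m^{11/12}\D_4 .
\end{gather*}
Since $\dv b=-\tilde\A:\nabla b$, we also have $\|\pi^\sharp\|_5\|\dv b\|_4\leqslant\ve\D_4$.

Put $\beta^2=J_s(0)+J_s(1)$. By Lemma \ref{wallp} and \eqref{en0}, the term with $\pi^\flat$ contributes $O(\beta L)$. Hence the function $\frac12J_s-I$, where $I(z)=\int_0^{T_0}\{\pi^\sharp,b_3\}\,\mathrm dt$, has oscillation at most $\ve+C\beta L$ on $[0,1]$.

Lemma \ref{wallp} also gives
\begin{equation}\label{I}
|I(z)|\lesssim\beta\Big(\int_0^{T_0}|b_3(\cdot,z,t)|_s^2\,\mathrm dt\Big)^{1/2}\leqslant\beta J_s(z)^{1/2}.
\end{equation}
Comparing $\frac12J_s-I$ with its average, we conclude that
\begin{equation}\label{J}
J_s(z)\lesssim1+\bar J+\beta(L+\bar J^{1/2})+|I(z)| .
\end{equation}

\textbf{Step 3. The walls, then the interior.} On $\partial\Omega$ we have $\nh\eta=0$ and $1=\det\nabla\zeta=1+\partial_3\eta_3$. So $b_3=b^0_3$ there, and \eqref{I} gives $|I(0)|+|I(1)|\lesssim\beta L$. Taking $z=0$ and $z=1$ in \eqref{J} yields $\beta^2\lesssim\bar J+L^2$.

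For general $z$, estimates \eqref{I} and \eqref{J} now give $J_s(z)\lesssim\bar J+L^2$. The lemma follows from \eqref{Jbar}.
\end{proof}

The quadratic terms at order $4$ have size $L^2K^8$. The cubic term turns out to carry a smaller power of $K$.

\begin{lem}\label{lwall}
For $i=1,2$, we have $\displaystyle\int_0^{T_0}|W_i|\,\mathrm dt\lesssim L^3K^{8-1/3}$.
\end{lem}

\begin{proof}
\textbf{Step 1. Reduction to the wall pressure.} Let $D=\partial_i^4$, and put
\[
\mathcal W(E,F)=(D(EF),Du)-(DF,D(E^\top u)).
\]
Then $|\mathcal W(E,F)|\lesssim[E]_4\|F\|_4\|u\|_4$. The field $\A^\top u$ is divergence free and vanishes on $\partial\Omega$, so $W_i=\mathcal W(\tilde\A,\nabla p)$.

By \eqref{piola} and Lemma \ref{leta},
\[
[\tilde\A]_4\lesssim m^{-1}\D_4^{1/2},\qquad[\tilde\A+(\nabla\eta)^\top]_4\leqslant\ve m^{-1}\D_4^{1/2}.
\]
With Lemma \ref{lp} and \eqref{rem}, this gives
\[
W_i=-m\int(D^2u\cdot\nabla\eta)\cdot\nabla\pi+m\int(u\cdot\nabla\eta)\cdot\nabla D^2\pi+O(\ve\D_4).
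\]
Integrate by parts to remove the derivative from $\eta$. The terms containing $\dv u$ are bounded by $Cm[\eta]_4\|\dv u\|_4\|\nabla\pi\|_4\leqslant\ve\D_4$. Thus $W_i=W^*+O(\ve\D_4)$, where
\[
W^*=m\int\big(D^2u_j\,\partial_j\partial_l\pi-u_j\,\partial_j\partial_lD^2\pi\big)\eta_l\,\mathrm dy .
\]

\textbf{Step 2. Integration in the normal variable.} Define functions of $(\xi,t)$ by
\begin{gather*}
f_1=\langle\xi\rangle^{1/2}\big(|\hat b(\xi,0)|+|\hat b(\xi,1)|\big),\\
f_2=\|d^{-1/2}\hat u(\xi,\cdot)\|_{L^2(0,1)},\qquad f_3=m\|\widehat{\pl\eta}(\xi,\cdot)\|_{L^2(0,1)} .
\end{gather*}
Since $\eta$ vanishes on both walls, $m|\hat\eta|\leqslant d^{1/2}f_3$. We also have
\[
\|\langle\xi\rangle^2d\,e^{-|\xi|d}\|_{L^2(0,1)}\lesssim\langle\xi\rangle^{1/2}.
\]
Lemma \ref{wallp} and the Cauchy--Schwarz inequality therefore give
\[
m\int_0^1|\widehat{\nabla^2\pi}(\xi^1)|\,|\hat u(\xi^2)|\,|\hat\eta(\xi^3)|\,\mathrm dy_3\lesssim f_1(\xi^1)f_2(\xi^2)f_3(\xi^3).
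\]
When $\xi^1+\xi^2+\xi^3=0$, the two largest frequencies are comparable. Hence
\[
|\xi^1|^8+|\xi^2|^8\lesssim\sum_{j\ne l}\langle\xi^j\rangle^4\langle\xi^l\rangle^4 .
\]
Write $f_{j,s}=\|\langle\xi\rangle^sf_j\|_{L^2_\xi}$. In two dimensions $\|f_j\|_{L^1_\xi}\lesssim f_{j,9/8}$. By Young's convolution inequality,
\begin{equation}\label{W*}
|W^*|\lesssim\sum f_{1,s_1}f_{2,s_2}f_{3,s_3},
\end{equation}
where $(s_1,s_2,s_3)$ runs over the permutations of $(4,4,9/8)$.

\textbf{Step 3. Integration in time.} Let $1\leqslant s\leqslant4$. Lemma \ref{lside} at $z=0,1$ gives
\[
\|f_{1,s}\|_{L^2_t}\lesssim LK^{s-1/2}.
\]
For $f_2$, use $|\hat u|^2\leqslant d\|\partial_3\hat u\|_{L^2(0,1)}^2$ where $d\leqslant K^{-2}/2$, and Lemma \ref{lside} elsewhere. With \eqref{K1}, this gives
\[
\|f_{2,s}\|_{L^2_t}^2\lesssim K^{-2}\|\nabla u\|_{L^2_t,s}^2+\log(2K)\sup_zJ_s(z)\lesssim L^2K^{2s-2}\log(2K).
\]
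By \eqref{ple}, \eqref{eta2} and \eqref{K1}, we have $\|f_{3,s}\|_{L^\infty_t}\lesssim LK^s$.

The powers of $K$ in \eqref{W*} add up to $8+\frac98-\frac12-1=8-\frac38$. Therefore
\[
\int_0^{T_0}|W^*|\,\mathrm dt\lesssim L^3K^{8-3/8}\log^{1/2}(2K)\lesssim L^3K^{8-1/3}.
\]
Since $\int_0^{T_0}\ve\D_4\leqslant1$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{Energy inequality}

\begin{pro}\label{pen}
For $t\leqslant T$,
\begin{equation}\label{ZY}
Z_k(t)^2\lesssim R^2(1+t)+Y_k(t)^2 .
\end{equation}
Moreover,
\begin{equation}\label{ZZ}
Z_4(T_0)\lesssim L^{13},\qquad Z_N(t)^2\lesssim R^2m^{85}(1+t).
\end{equation}
\end{pro}

\begin{proof}
We have $\mathcal H_k(0)\lesssim R^2$ and
\begin{equation}\label{Hk}
m^{-2}\|\pl U\|_k^2\lesssim\mathcal H_k+\|u\|_k^2 .
\end{equation}
Integrate \eqref{nor}, and bound $\int_0^t\T_k$ by \eqref{u1} and Lemma \ref{ldisp}. These three estimates together give
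\[
Z_k^2\lesssim R^2(1+t)+Y_k^2+(Y_k+R\sqrt t)Z_k+\ve Z_k^2,
\]
which implies \eqref{ZY}.

Take $k=4$ and $t=T_0$. By \eqref{Jbar}, $\|(u,b)\|_{L^2_t,4}\lesssim LK^3$. So \eqref{K}, \eqref{ZY}, \eqref{u2} and Lemma \ref{lwall} give
\[
L^2K^8\lesssim L^2+L^3K^7+L^3K^{8-1/3}.
\]
Hence $K\lesssim L^3$ and $Z_4(T_0)\lesssim L^{13}$.

For $k=N$, interpolation with \eqref{en0} gives $Y_N^2\lesssim a Z_N^2+(a\delta)^{-N}R^2$ for every $a\in(0,1)$. Insert this into \eqref{ZY} with $a$ a small constant, and note that $\delta^{-N}=m^{85}$.
\end{proof}

\subsection{Time decay}

\begin{pro}\label{pdec}
If $T>T_1$, then $\displaystyle\int_{T_1}^Tt^{44}\|S\|_5^2\,\mathrm dt\preceq m^{-7}$.
\end{pro}

\begin{proof}
\textbf{Step 1. Comparison with the final configuration.} Put $\theta=\eta-\eta(T)$, so that $X\theta=b-b(T)$. Testing \eqref{mom} with $\theta$ gives
\[
\frac{\mathrm d}{\mathrm dt}(u,\theta)+(b,X\theta)=\|u\|_0^2-(\sigma,\nabla_\A\times\theta)-(\nabla_\A p,\theta).
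\]
By \eqref{en},
\begin{align*}
(b,X\theta)&=\tfrac12\big(\|b\|_0^2-\|b(T)\|_0^2+\|X\theta\|_0^2\big)\\
&\geqslant\int_t^T\mathfrak d+\tfrac12\|X\theta\|_0^2-C\|S\|_0^2 .
\end{align*}
By \eqref{bil1}, $|(\sigma,\nabla_\A\times\theta)|\lesssim m^{-1}\|S\|_1\|X\theta\|_0$.

The pressure term is quadratic in $\theta$. Indeed, $\zeta$ and $\zeta-\theta$ both preserve volume, so $\det(\mathbb I-\nabla_\A\theta)=1$. Expanding the determinant gives
\[
|\dv_\A\theta|\lesssim|\nabla\theta|^2,\qquad\dv_\A\theta=\dv_\A\Xi,
\]
where, with $(\nabla_\A\theta)_{ij}=\A_{jl}\partial_l\theta_i$,
\[
\Xi=\tfrac12(\theta\dv_\A\theta-\theta\cdot\nabla_\A\theta)-\tfrac13(\operatorname{cof}\nabla_\A\theta)^\top\theta .
\]
Both $\theta$ and $\Xi$ vanish on $\partial\Omega$, so $(\nabla_\A p,\theta)=(\nabla_\A p,\Xi)$.

We have $|\nabla\theta|\lesssim m^{-1}|X\theta|+|\nh\theta|$ and $\|\nh\theta\|_{L^4}^2\lesssim\|\theta\|_{L^2}\|\nh^2\theta\|_{L^\infty}$. By \eqref{hardy} and \eqref{eta2}, it follows that $\||\nabla\theta|^2\|_0\lesssim m^{-1}\|X\theta\|_0$. Apply \eqref{bil2} to the term $\theta\cdot\nabla_\A\theta$ of $\Xi$, and H\"older's inequality to the other terms, which are $O(|\theta||\nabla\theta|^2)$. This yields
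\[
|(\nabla_\A p,\theta)|\lesssim m^{-2}\|\nabla p\|_3\|X\theta\|_0^2 .
\]
With \eqref{p}, we arrive at
\begin{equation}\label{dec1}
\frac{\mathrm d}{\mathrm dt}(u,\theta)+\int_t^T\mathfrak d+\frac14\|X\theta\|_0^2\lesssim\|S\|_0^2+m^{-2}\|S\|_1^2+m^{-1}\D_4^{1/2}\|X\theta\|_0^2 .
\end{equation}

\textbf{Step 2. A weighted estimate.} Let $a\in(0,1)$ be a small constant, fixed below. Define $t_1$ by $e^{at_1}=m^{17}$, and put
\[
\lambda(t)=1+\frac a{49}(t-t_1)_+,\qquad\Psi(t)=e^{a\min\{t,t_1\}}\lambda(t)^{49}.
\]
Then $\Psi(0)=1$, $\Psi'=a\Psi/\lambda$, and $0\leqslant\Psi''\leqslant\Psi'$ almost everywhere.

Multiply \eqref{dec1} by $\Psi'$ and integrate over $(0,T)$. Put
\[
f=\sqrt{\Psi'}\,X\theta,\qquad Q=\int_0^T\big(\|f\|_0^2+\Psi'\|S\|_0^2\big)\,\mathrm dt .
\]
Since $\theta(T)=0$ and $|(u,\theta)|\lesssim m^{-1}\|u\|_0\|X\theta\|_0$, the first term of \eqref{dec1} contributes $O(R^2+m^{-1}Q)$. We have $f(T)=0$ and $\|f_t\|_0\lesssim\|f\|_0+m\sqrt{\Psi'}\|S\|_0$. So Lemma \ref{uloc} gives
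\[
m^{-1}\int_0^T\D_4^{1/2}\|f\|_0^2\,\mathrm dt\preceq m^{-1/2}Q .
\]
The terms containing $f$ can thus be absorbed. With constants independent of $a$, we get
\[
\int_0^T(\Psi-1)\mathfrak d\,\mathrm dt\lesssim R^2+\int_0^T\Psi'\big(\|S\|_0^2+m^{-2}\|S\|_1^2\big)\,\mathrm dt .
\]

Splitting frequencies at $\langle\xi\rangle^2=m^2\lambda$ gives
\[
m^{-2}\|S\|_1^2\leqslant\lambda\|S\|_0^2+m^{-102}\lambda^{-50}\|S\|_N^2 .
\]
Fix $a$ small enough to absorb the resulting term $Ca\int\Psi\|S\|_0^2$. By \eqref{en0} and \eqref{ZZ},
\[
\int_0^T\Psi\|S\|_0^2\,\mathrm dt\lesssim R^2+m^{-85}\int_0^T\lambda^{-2}\|S\|_N^2\,\mathrm dt\lesssim R^2(1+t_1)\preceq1 .
\]

\textbf{Step 3. Interpolation.} For large $m$ we have $T_1\geqslant2t_1$, so $\Psi\gtrsim m^{17}t^{49}$ on $[T_1,T]$. Together with \eqref{ZZ}, this gives
\[
\int_{T_1}^Tt^{49}\|S\|_0^2\,\mathrm dt\preceq m^{-17},\qquad\int_{T_1}^Tt^{-2}\|S\|_{51}^2\,\mathrm dt\preceq m^{85}.
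\]
H\"older's inequality with weights $46/51$ and $5/51$ proves the proposition.
\end{proof}

\subsection{A priori estimate}\label{s53}

\begin{pro}\label{pap}
For $t\leqslant T$, we have $\displaystyle\E_4(t)+\int_{(t-1)_+}^t\D_4\lesssim L^{26}$.
\end{pro}

\begin{proof}
For $t\leqslant T_0$ this is contained in \eqref{ZZ}. Suppose $T>2T_1$, and choose $t_*\in[T_1,2T_1]$ with $\D_4(t_*)\lesssim L^{26}$. The equations and Lemma \ref{lp} give
\begin{gather*}
\|b_t\|_5+\|\nabla\eta_t\|_5\lesssim m\|S\|_5,\qquad\|w_t\|_5\preceq\|S\|_5+g,\\
\Big|\frac{\mathrm d}{\mathrm dt}\|u\|_5^2\Big|\lesssim\|u\|_6\|u_t\|_4\preceq m\|S\|_5\D_4^{1/2}.
\end{gather*}
By \eqref{H2}, \eqref{late} and \eqref{rho}, each of $\|b\|_5$, $\|\nabla\eta\|_5$, $\|u\|_5^2$, $\|w\|_4^2$ and $\|w\|_5^2$ varies by at most $1$ on $[t_*,T]$. Hence, on this interval,
\[
\|U\|_4^2+\delta\|U\|_5^2+\|\nabla\eta\|_5^2\lesssim L^{26},\qquad\T_4\lesssim L^{26}+\|S\|_5^2 .
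\]

Lemma \ref{lnor} gives $\frac{\mathrm d}{\mathrm dt}\mathcal H_4+c\D_4\lesssim\T_4$, and clearly $\mathcal H_4\lesssim\D_4$. By Gronwall's lemma, $\mathcal H_4\lesssim L^{26}$ on $[t_*,T]$. In view of \eqref{Hk}, this bounds $\E_4$. Integrating the same inequality over intervals of length at most one bounds the integral of $\D_4$.
\end{proof}

\subsection{Conclusion of the proof}

\textbf{Existence.} Take $\gamma=14/\kappa$ and $C_0$ large. Then \eqref{thr} gives $R\leqslant M^{1/14}$, so $L^{26}\leqslant M^{13/7}\log^{26}m$. Propositions \ref{pdec} and \ref{pap} therefore improve \eqref{H1} and \eqref{H2} by a factor $1/2$.

Lemma \ref{local} provides a local solution, and $\E_4(0)\lesssim R^2$. By continuity, \eqref{H1} and \eqref{H2} hold on the maximal interval of existence. On its bounded subintervals, \eqref{ZZ} and \eqref{eta1} bound $(\eta,u,w)$ in $\mathbb H^2\times\mathbb H^1\times\mathbb H^1$, while \eqref{eta2} keeps $[\nabla\eta]_2$ small. By Lemma \ref{local}, the solution is global.

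The map $\eta$ is of class $C^1$, vanishes on $\partial\Omega$, and satisfies $|\nabla\eta|\leqslant m^{-1/3}$. So $\zeta$ is a $C^1$ diffeomorphism of $\overline\Omega$, and composition with $\zeta^{-1}$ gives a strong solution of \eqref{euler}--\eqref{ibc}. Statement (2) follows from Proposition \ref{pap}, \eqref{late} and $\|\nabla\tilde u\|_{L^\infty}\lesssim g$.

\textbf{Uniqueness.} Let $U'=(u',b',w')$ be the Eulerian difference between another strong solution and ours. The usual energy cancellations give
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|U'\|_{L^2}^2+\mu\|\nabla u'\|_{L^2}^2\lesssim g\|U'\|_{L^2}^2+\int|\nabla(\tilde B,\tilde w)|\,|u'|\,|U'|\,\mathrm dx .
\]
In the variables $y$, the last integral is at most
\[
C\|\nabla(b,w)\|_2\,[u'\circ\zeta]_0\,\|U'\|_{L^2}\lesssim\|\nabla(b,w)\|_2\|\nabla u'\|_{L^2}\|U'\|_{L^2}.
\]
Here $w=w^0$ if $\chi=0$. Gronwall's lemma gives $U'=0$.

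\textbf{Relaxation.} Constants may now depend on $m$. Since $g\in L^1(0,\infty)$, the displacement converges in $C^1(\overline\Omega)$ to some $\eta_\infty$. Put $\zeta_\infty=y+\eta_\infty$ and $b_\infty=b^0+X\eta_\infty$. Since $\|\nabla b\|_0$ is bounded, $b_\infty\in H^1$.

By Proposition \ref{pdec}, for large $t$,
\[
\|b(t)-b_\infty\|_0+\|\eta(t)-\eta_\infty\|_{L^\infty}\lesssim\int_t^\infty\|S\|_5\lesssim t^{-21}.
\]
Convex combinations of $\zeta(t)$ and $\zeta_\infty$ are uniformly bi-Lipschitz maps of $\Omega$ onto itself. Hence
\[
\|B_\infty\circ\zeta(t)-B_\infty\circ\zeta_\infty\|_0\lesssim\|\nabla B_\infty\|_{L^2}\|\eta(t)-\eta_\infty\|_{L^\infty},
\]
and so $\|\tilde B(t)-B_\infty\|_{L^2}\lesssim t^{-21}$.

By \eqref{en}, $\frac{\mathrm d}{\mathrm dt}\|(u,w)\|_0^2\leqslant-2(b,Xu)\lesssim\|S\|_0$. Therefore
\[
\|(u,w)(t)\|_0^2\lesssim\int_{t-1}^t\big(\|S\|_0^2+\|S\|_0\big)\lesssim t^{-22}.
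\]

Finally, test the Eulerian momentum equation with a divergence-free $v\in C_c^\infty(\Omega)$, integrate over $(t,t+1)$, and let $t\to\infty$. This gives $\int(B_\infty\otimes B_\infty):\nabla v=0$. Also $\dv B_\infty=0$. Thus $B_\infty\cdot\nabla B_\infty$ is a gradient, and Theorem \ref{main} is proved. \qed

\appendix
\section{Analysis tools}
\renewcommand\thesection{A}

\begin{lem}[Products and traces]
Let $r,s\geqslant0$, let $1\leqslant j\leqslant n$ be integers, and let $i=1,2$. Then
\begin{gather}
|fh|_s\lesssim|f|_2|h|_s+|f|_s|h|_2,\label{prod}\\
|\partial_i^jf\,\partial_i^{n+1-j}h|_r\lesssim|f|_3|h|_{n+r}+|f|_{n+r}|h|_3,\label{leib}\\
[f]_s^2\lesssim\|f\|_{s+r}\|(f,\partial_3f)\|_{s-r}.\label{trace}
\end{gather}
\end{lem}

\begin{proof}
For the first two estimates, put the Fourier weight on the larger frequency and use $\|\hat f\|_{L^1}\lesssim|f|_2$. For the third, integrate $\partial_3|f|_s^2$.
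\end{proof}

When we take the $L^2(0,1)$ norm of \eqref{prod} or \eqref{leib}, the supremum in $y_3$ may be placed on either factor of each product.

\begin{lem}\label{uloc}
Suppose that $\int_Ih^2\leqslant A^2$ for every interval $I\subset[0,t]$ of length at most one. Let $f$ be a Banach-valued $H^1$ function on $[0,t]$ that vanishes at an endpoint. Then
\[
\int_0^th^2\|f\|^2\lesssim A^2\int_0^t\|f\|\big(\|f\|+\|f_t\|\big).
\]
\end{lem}

\begin{proof}
If $t\leqslant1$, use $\sup\|f\|^2\leqslant2\int\|f\|\|f_t\|$. Otherwise, divide $[0,t]$ into intervals $I$ of length between $1/2$ and $1$. On each of them, $\sup_I\|f\|^2\leqslant2\int_I\|f\|(\|f\|+\|f_t\|)$.
\end{proof}

\begin{lem}[Wall pressure]\label{wallp}
Let $h\in H^1(\Omega)^3$ and $\nabla\Pi=\mathbb Q\nabla\times h$. Then $\Pi$ is harmonic, and for $j=1,2$,
\[
|\widehat{\nabla^j\Pi}(\xi,y_3)|\lesssim\langle\xi\rangle^je^{-|\xi|d}\big(|\hat h(\xi,0)|+|\hat h(\xi,1)|\big).
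\]
In particular,
\[
\|\nabla\Pi\|_s+\|d\nabla\Pi\|_{s+1}\lesssim|h(\cdot,0)|_{s+1/2}+|h(\cdot,1)|_{s+1/2}.
\]
\end{lem}

\begin{proof}
The function $\Pi$ solves $\Delta\Pi=0$, with $\partial_3\Pi=n:=\partial_1h_2-\partial_2h_1$ on the walls. For $\xi\ne0$,
\[
\hat\Pi=\frac{\hat n(\xi,1)\cosh(|\xi|y_3)-\hat n(\xi,0)\cosh(|\xi|(1-y_3))}{|\xi|\sinh|\xi|}.
\]
On a torus, the zero mode of $\nabla\Pi$ vanishes. Now use $|\hat n|\leqslant|\xi||\hat h|$ and
\[
|\xi|\cosh(|\xi|z)/\sinh|\xi|\lesssim\langle\xi\rangle e^{-|\xi|(1-z)}\qquad(0\leqslant z\leqslant1).\qedhere
\]
\end{proof}

\begin{lem}[Stokes estimate]\label{stokes}
Let $\tau\leqslant1$. On $(0,\tau)\times\Omega$, let $f\in L^2_tL^2$ and $h\in H^1_tL^2$, with $\dv h\in L^2_tH^1$ and $h_3|_{\partial\Omega}=0$. Let $v^0\in H^1_0$ satisfy $\dv v^0=\dv h(0)$. Then the problem
\[
v_t-\bar\mu\Delta v+\nabla r=f,\qquad\dv v=\dv h,\qquad v|_{\partial\Omega}=0,\qquad v(0)=v^0
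\]
has a unique solution with
\begin{multline*}
\|v\|_{C_tH^1}+\|(v_t,\nabla^2v,\nabla r)\|_{L^2_tL^2}\\
\lesssim\|v^0\|_{H^1}+\|(f,h,h_t)\|_{L^2_tL^2}+\|\dv h\|_{L^2_tH^1}.
\end{multline*}
\end{lem}

\begin{proof}
For $h=0$ this is the classical $L^2$ maximal regularity of the Stokes operator \cite{So}. We reduce to that case.

Let $\nabla\phi=\mathbb Qh$. Then $\Delta\phi=\dv h$ and $\partial_3\phi|_{\partial\Omega}=0$, so
\[
\|\nabla\phi\|_{H^j}\lesssim\|h\|_{L^2}+\|\dv h\|_{H^{j-1}}\qquad(j=1,2).
\]
Also $\nabla\phi(0)=\mathbb Qv^0$. Choose $\vartheta\in C_c^\infty(-\frac12,\frac12)$ with $\vartheta(0)=1$, and put
\[
\hat\Phi=\sum_{z=0,1}(y_3-z)\,\vartheta\big(\langle\xi\rangle(y_3-z)\big)\hat\phi(\xi,z),\qquad\bar v=\nabla\phi+(-\nh\partial_3\Phi,\Delta_{\mathrm h}\Phi).
\]
Then $\dv\bar v=\dv h$ and $\bar v|_{\partial\Omega}=0$. The trace bound
\[
|\xi||\hat\phi(\xi,z)|\lesssim\langle\xi\rangle^{1/2}\|\widehat{\nabla\phi}(\xi,\cdot)\|_{L^2(0,1)}
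\]
gives $\|\bar v\|_{H^j}\lesssim\|\nabla\phi\|_{H^j}$ for $j=0,1,2$. The map $h\mapsto\bar v$ commutes with $\partial_t$. It remains to solve the problem for $v-\bar v$.
\end{proof}

The last lemma uses the standard Lagrangian fixed point scheme; compare \cite{DM}.

\begin{lem}[Local existence]\label{local}
There is $\delta_0>0$, depending only on $\bar\mu$ and $\Gamma$, with the following property. Let $(\eta_0,u_0,w_0)\in\mathbb H^2\times\mathbb H^1\times\mathbb H^1$ satisfy
\[
(\eta_0,u_0)|_{\partial\Omega}=0,\qquad\det(\mathbb I+\nabla\eta_0)=1,\qquad\dv_{\A_0}u_0=0,\qquad[\nabla\eta_0]_2\leqslant\delta_0 .
\]
Then the equations and boundary conditions in \eqref{lag} have a solution on $[0,\tau]$ with these initial values. The time $\tau$ depends only on the parameters, on $m$ and $R$, and on an upper bound for the norm of $(\eta_0,u_0,w_0)$.
\end{lem}

\begin{proof}
Give $H^N(\Gamma)$ the equivalent norm $|f|_*=|f|_2+a|f|_N$. By \eqref{prod}, $|fh|_*\lesssim|f|_*|h|_*$ uniformly in $a>0$. Choose $a$ so small that $[\nabla\eta_0]_*\leqslant2\delta_0$, and use this norm in the spaces $\mathbb H^j$. Lemma \ref{stokes} holds in these spaces with a constant independent of $a$, because the problem commutes with horizontal Fourier multipliers.

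Consider pairs $(u,\nabla p)$ in the solution class, with $u(0)=u_0$ and $u|_{\partial\Omega}=0$. Let them range over a ball whose radius is a large multiple of $1+\|u_0\|_{\mathbb H^1}$. Define
\[
\eta=\eta_0+\int_0^tu,\qquad\A=\operatorname{cof}(\mathbb I+\nabla\eta),\qquad b=b^0+X\eta,
\]
and let $w$ solve its ODE. Map $(u,\nabla p)$ to the solution of Lemma \ref{stokes} with $v^0=u_0$, $h=-\tilde\A^\top u$ and
\[
f=Xb+2\chi\nabla_\A\times w+\bar\mu(\Delta_\A-\Delta)u-\tilde\A\nabla p .
\]
Note that $\dv h=-\tilde\A:\nabla u$.

For small $\tau$ we have $[\nabla\eta]_*\leqslant3\delta_0$. In $f$, $h_t$ and $\nabla\dv h$, the terms $P\nabla^2u$, $Pu_t$ and $P\nabla p$ therefore have norm at most $C\delta_0$ times the radius. Every other term entering the estimate of Lemma \ref{stokes} is either bounded in $L^\infty_t\mathbb H^0$, or is controlled by $\|\nabla^2\eta\|_*[\nabla u]_*$. The latter is bounded in $L^4_t$ by \eqref{trace}. So these other terms are $O(\tau^{1/4})$ in $L^2_t\mathbb H^0$.

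Differences are estimated in the same way. Indeed, the differences of $\eta$ in $C_t\mathbb H^2$ and of $w$ in $C_t\mathbb H^1$ carry a factor $\tau^{1/2}$. Choosing first $\delta_0$ and then $\tau$ small makes the map a contraction of the ball.

The fixed point satisfies $\dv_\A u=0$. Hence $\partial_t\det\nabla\zeta=0$, so that $\A=(\nabla\zeta)^{-\top}$, and we have a solution.
\end{proof}

\end{document}
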